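\documentclass{amsart}

\usepackage{amssymb,amsfonts,amsmath}
\usepackage[hidelinks]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{conj}[theo]{Conjecture}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{conv}[theo]{Convention}
\newtheorem{prop}[theo]{Proposition}

\theoremstyle{definition}
\newtheorem{exam}[theo]{Example}
\newtheorem{defi}[theo]{Definition}

\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}

\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\ol}{\overline}

\begin{document}

\title[Sharp Bounds for Euler Conductors]{Sharp Bounds for Euler Conductors via Gorenstein Duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ define an isolated hypersurface singularity in $n$ variables, with $f$ integral over its Jacobian ideal $J_f$. Ma and Zuo conjectured that the Euler conductor $J_f:f$ is never contained in the integral closure of $J_f$. Zhang and Zuo recently found a counterexample in five variables in characteristic zero.

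We settle the problem in every dimension and over every field: the conjecture is true for $n\leq 3$ and false for $n\geq 4$. We also find the statement that replaces it. For all $n\geq 3$, the Euler conductor is not contained in $J_f+\ol{J_f^{(n-1)/2}}$, and in characteristic zero the exponent $(n-1)/2$ is optimal.
\end{abstract}

\maketitle

\section{Introduction}

The vector fields tangent to a hypersurface singularity measure how far it is from being weighted homogeneous. A weighted homogeneous singularity carries an Euler vector field. For other singularities one asks how close to an Euler field a tangent vector field can be.

Let $K$ be a field, let $S=K[[x_1,\ldots,x_n]]$ have maximal ideal $\fm$, and let $f\in\fm^2$. Put $J_f=(f_{x_1},\ldots,f_{x_n})$. A vector field $\nu=\sum\nu_i\partial_{x_i}$ is logarithmic if $\nu(f)=hf$ for some $h\in S$, and we call $h$ its cofactor. The cofactors form the ideal
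\[
J_f:f=\{h\in S \mid hf\in J_f\},
\]
which is called the Euler conductor of $f$. By Saito's theorem \cite{Saito}, an isolated complex hypersurface singularity is weighted homogeneous exactly when its Euler conductor is the unit ideal.

Hassanzadeh, Nasrollah Nejad and Simis conjectured that $J_f:f\not\subseteq J_f+(f)$ for isolated singularities in characteristic zero, and they proved this for plane curves \cite[Conjecture 3.6 and Proposition 3.7]{HNS}. Their conjecture was proved in all dimensions by Zhang and Zuo \cite{ZZ}; see also \cite{Zhang}. Ma and Zuo proposed a stronger statement \cite[Conjecture 3.10]{MZ}, which we quote from \cite[Conjecture 1.4]{ZZ}. A bar denotes integral closure.

\begin{conj}
\label{conj}
Let $K$ be any field, and let $f\in\fm^2$ satisfy $\dim_K S/(J_f+(f))<\infty$. If $f\in\ol{J_f}$, then
\[
J_f:f\not\subseteq\ol{J_f}.
\]
\end{conj}

These hypotheses force $J_f$ to be $\fm$-primary. In characteristic zero the condition $f\in\ol{J_f}$ always holds \cite[\S 7.1]{HS}. It is shown in \cite{Zhang,ZZ} that
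\[
f=\tfrac14(x_1^4+\cdots+x_5^4)+(x_1+\cdots+x_5)^5
\]
is a counterexample over $\mathbb{Q}$. To our knowledge the cases of surfaces ($n=3$) and threefolds ($n=4$) remained open, and no substitute for the conjecture was known in higher dimensions.

Our first result determines exactly when the conjecture holds.

\begin{theo}
\label{t1}
Let $K$ be any field. Conjecture~\ref{conj} is true over $K$ for $n\leq 3$, and false over $K$ for every $n\geq 4$.
\end{theo}

Our second result gives the correct statement in all dimensions. It uses the rational powers $\ol{J_f^{\lambda}}$, which are recalled in Definition~\ref{defi; rational}.

\begin{theo}
\label{t2}
Let $n\geq 3$ and $1\leq k\leq n-1$.
\begin{enumerate}
\item[$(i)$] Over any field, every $f$ satisfying the hypotheses of Conjecture~\ref{conj} satisfies
\[
J_f:f^k\not\subseteq J_f+\ol{J_f^{(n-k)/2}}.
\]
\item[$(ii)$] Let $\operatorname{char}K=0$. For every rational number $0<\lambda<(n-k)/2$ there is such an $f$ with $J_f:f^k\subseteq J_f+\ol{J_f^{\lambda}}$.
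\end{enumerate}
\end{theo}

For the Euler conductor itself, the critical exponent is therefore $(n-1)/2$. Conjecture~\ref{conj} concerns the exponent $1$, which explains why $n=3$ is the last case in which it holds. Taking $k=n-2$ gives a second correction of the conjecture, namely
\[
J_f:f^{\,n-2}\not\subseteq\ol{J_f}\qquad (n\geq 3).
\]
By $(ii)$, the power $n-2$ cannot be lowered.

We deduce the positive statements from Theorem~\ref{theo; main}, which holds for any parameter ideal $Q$ in a regular local ring containing a field. Here is the outline. In characteristic $p$ we study the $Q$-adic Hilbert function of the Gorenstein ring $S/(Q:f)^{[q]}$ for large $q=p^e$. Duality and a chain decomposition bound this function from above, beyond the middle of its range (Proposition~\ref{prop; upper}). If $Q:f$ were generated modulo $Q$ by elements of high order, the function would keep growing there, because the number of generators of $(Q:f)^{[q]}$ does not depend on $q$. For $n\geq 3$ these two estimates are incompatible. Characteristic zero follows by reduction modulo $p$. The examples are constructed in \S\ref{sec; examples}.

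Several ingredients come from earlier work. Lengths modulo sums of ordinary and Frobenius powers underlie Taylor's $s$-multiplicity \cite{Taylor}, and they enter the bounds of Ma and Zuo for the quotient of the Milnor and Tjurina numbers \cite{MZ}. The comparison of a filtration of a Gorenstein algebra with its annihilator filtration goes back to Iarrobino \cite{Iarrobino}. Lemma~\ref{lemm; chains} is a relative form of Watanabe's use of chain decompositions to bound Dilworth numbers \cite{Watanabe}. The examples for Theorem~\ref{t2}$(ii)$ are those of \cite{Zhang,ZZ}, with the degree and the number of variables allowed to vary.

\section{Preliminary}

\begin{conv}
\label{conv}
Unless stated otherwise, $(S,\fm)$ is a regular local ring of dimension $n$ containing a field, and $Q=(y_1,\ldots,y_n)$ is an ideal generated by a system of parameters. We write $\ell$ for length and set $\mu=\ell(S/Q)$. For an integer $q\geq 1$ we put $Q^{[q]}=(y_1^q,\ldots,y_n^q)$. We agree that $Q^j=S$ for $j\leq 0$.
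\end{conv}

Since $y_1,\ldots,y_n$ is a regular sequence, we have
\begin{equation}
\label{eq; lengths}
\ell(S/Q^{[q]})=\mu q^n,\qquad \ell(S/Q^k)=\mu\binom{n+k-1}{n}.
\end{equation}

\subsection{Rational Powers of Ideals}

\begin{defi}
\label{defi; rational}
For an ideal $I$ and a positive rational number $\lambda=a/b$, with $a,b$ positive integers, we set
\[
\ol{I^{\lambda}}=\{h\in S\mid h^b\in\ol{I^a}\}.
\]
\end{defi}

This is an ideal. It depends only on $I$ and $\lambda$, and it decreases as $\lambda$ increases \cite[\S 10.5]{HS}. Explicitly, $h\in\ol{Q^{\lambda}}$ means that $u=h^b$ satisfies
\begin{equation}
\label{eq; integral}
u^t\in E(u;a,t):=\sum_{i=1}^{t}Q^{ai}u^{t-i}
\end{equation}
for some $t\geq 1$.

\begin{lemm}
\label{lemm; growth}
If $h\in\ol{Q^{\lambda}}$, there is an integer $C$ such that $h^m\in Q^{\lceil\lambda m\rceil-C}$ for all $m\geq 1$.
\end{lemm}

\begin{proof}
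By \eqref{eq; integral} and induction on $j$, we have $u^j\in Q^{a(j-t+1)}$ for all $j\geq 0$. Take $j=\lfloor m/b\rfloor$. Then $a(j-t+1)>\lambda m-at$, so $C=at$ works.
\end{proof}

\subsection{Gorenstein Quotients}

An Artinian local ring $G$ is Gorenstein if its socle has length one. In this case duality gives
\begin{equation}
\label{eq; duality}
\ell(0:_G\fb)=\ell(G/\fb)
\end{equation}
for every ideal $\fb\subseteq G$; see \cite[\S 3.2]{BH}.

The ring $S/Q$ is Gorenstein. For $f\in S$, multiplication by $f$ identifies $S/(Q:f)$ with the submodule $(Q+(f))/Q$ of $S/Q$. Hence $S/(Q:f)$ is Gorenstein whenever $f\notin Q$, and
\begin{equation}
\label{eq; colon}
\ell\big(S/(Q:f)\big)=\ell(S/Q)-\ell\big(S/(Q+(f))\big).
\end{equation}

\subsection{Products of Chains}
\label{sec; chains}

Let $P_q=\{0,1,\ldots,q-1\}^n$. The rank of $a\in P_q$ is $|a|=a_1+\cdots+a_n$. We denote by $b_j(q)$ the number of elements of rank $j$.

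A symmetric chain in $P_q$ is a sequence $a^0,a^1,\ldots,a^r$ such that each $a^{i+1}-a^i$ is a standard basis vector and $|a^0|+|a^r|=n(q-1)$. By the theorem of de Bruijn, van Ebbenhorst Tengbergen and Kruyswijk \cite{BTK}, the set $P_q$ is a disjoint union of symmetric chains.

The module $(Q^{[q]}+Q^j)/(Q^{[q]}+Q^{j+1})$ is killed by $Q$ and is generated by $b_j(q)$ monomials in the $y_i$. So its length is at most $\mu b_j(q)$. By \eqref{eq; lengths} these lengths add up to $\mu q^n=\mu\sum_j b_j(q)$. Therefore
\begin{equation}
\label{eq; box}
\ell\left(\frac{Q^{[q]}+Q^j}{Q^{[q]}+Q^{j+1}}\right)=\mu\, b_j(q)\qquad\text{for all } j\geq 0.
\end{equation}

For $n\geq 2$, let $B_n$ be the $n$-fold convolution of the characteristic function of $[0,1]$, that is,
\[
B_n(x)=\frac{1}{(n-1)!}\sum_{i=0}^n(-1)^i\binom{n}{i}\max(x-i,0)^{n-1}.
\]
Inclusion and exclusion gives $b_j(q)=\sum_{iq\leq j}(-1)^i\binom{n}{i}\binom{j-iq+n-1}{n-1}$. Consequently
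\begin{equation}
\label{eq; spline}
b_j(q)=q^{n-1}B_n(j/q)+O(q^{n-2})
\end{equation}
as $q\to\infty$, uniformly for $0\leq j\leq nq$.

\begin{lemm}
\label{lemm; spline}
For $n\geq 3$ the function $B_n$ is of class $C^1$, and $B_n'(x)>0$ for $0<x<n/2$.
\end{lemm}

\begin{proof}
The function $B_{n-1}$ is continuous, vanishes outside $(0,n-1)$, and is symmetric about $(n-1)/2$. It is strictly increasing on $[0,(n-1)/2]$. This is clear for $B_2$, and it holds for larger indices by induction.

Since $B_n(x)=\int_{x-1}^xB_{n-1}$, we have $B_n'(x)=B_{n-1}(x)-B_{n-1}(x-1)$. If $0<x<n/2$, then $x$ lies in $(0,n-1)$ and is strictly closer to $(n-1)/2$ than $x-1$ is. So the difference is positive.
\end{proof}

\section{Hilbert Functions of Gorenstein Quotients}

In this section $q$ is any positive integer, and the characteristic is arbitrary. We first bound the length of a subquotient that is killed by $Q$.

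\begin{lemm}
\label{lemm; chains}
Let $t$ be an integer with $0\leq t\leq n(q-1)/2$. Let $W\subseteq W'$ be ideals of $S$ such that
\[
Q^{[q]}+Q^{t+1}\subseteq W\quad\text{and}\quad QW'\subseteq W.
\]
Then $\ell(W'/W)\leq\mu\, b_t(q)$.
\end{lemm}

\begin{proof}
Order $\NN^n$ first by $|a|$ and then lexicographically. This total order $\prec$ is compatible with addition, and every element has only finitely many predecessors. For $a\in\NN^n$ define the ideals
\[
F_a=(y^c\mid c\succeq a),\qquad F_a^+=(y^c\mid c\succ a).
\]
Then $F_0=S$ and $F_a=(y^a)+F_a^+$. Moreover $F_a^+=F_{a'}$, where $a'$ is the successor of $a$. Put
\[
W_a=(W+F_a^+):y^a,\qquad W'_a=(W'+F_a^+):y^a.
\]
Since $Qy^a\subseteq F_a^+$, we have $Q\subseteq W_a\subseteq W'_a$. Also $(W+F_a)/(W+F_a^+)\cong S/W_a$, and likewise for $W'$.

If $|a|>t$, then $F_a\subseteq W$. If $a\notin P_q$, then $y^a\in W$. In both cases $W_a=W'_a=S$. Computing the lengths of $S/W$ and $S/W'$ from the filtration $\{F_a\}$, we obtain
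\begin{equation}
\label{eq; sum}
\ell(W'/W)=\sum_{a\in P_q,\ |a|\leq t}\ell(W'_a/W_a).
\end{equation}

Let $e_i$ be a standard basis vector. We have $y_iW'\subseteq W$ and $y_iF_a^+\subseteq F_{a+e_i}^+$, so $W'_a\subseteq W_{a+e_i}$. Along a symmetric chain $a^0,\ldots,a^r$ this gives
\[
Q\subseteq W_{a^0}\subseteq W'_{a^0}\subseteq W_{a^1}\subseteq W'_{a^1}\subseteq\cdots\subseteq W'_{a^r}\subseteq S.
\]
Thus each symmetric chain contributes at most $\ell(S/Q)=\mu$ to the sum \eqref{eq; sum}.

Now partition $P_q$ into symmetric chains. A chain that contains an element of rank at most $t$ ends in rank at least $n(q-1)-t\geq t$. It therefore contains exactly one element of rank $t$. So there are $b_t(q)$ such chains, and the lemma follows.
\end{proof}

Duality turns this bound in low degrees into a bound in high degrees.

\begin{prop}
\label{prop; upper}
Let $\fa\supseteq Q^{[q]}$ be a proper ideal such that $S/\fa$ is Gorenstein. Let $m\geq 0$ and $0\leq t\leq n(q-1)/2$ be integers with $Q^{m+t+1}\subseteq\fa$. Then
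\[
\ell\left(\frac{\fa+Q^j}{\fa+Q^{j+1}}\right)\leq\mu\, b_t(q)\qquad\text{for every } j\geq m.
\]
\end{prop}

\begin{proof}
Put $W=\fa:Q^j$ and $W'=\fa:Q^{j+1}$. By \eqref{eq; duality}, the length to be estimated equals $\ell(W'/W)$. Clearly $QW'\subseteq W$ and $Q^{[q]}\subseteq W$. Since $j\geq m$, we also have $Q^{t+1}\subseteq W$. Now apply Lemma~\ref{lemm; chains}.
\end{proof}

\section{Non-containment of Colon Ideals}

In this section we prove the positive parts of Theorems~\ref{t1} and~\ref{t2}. Both follow from the next result.

\begin{theo}
\label{theo; main}
Let $S$ and $Q$ be as in Convention~\ref{conv}, with $n\geq 3$. Let $\alpha$ and $\lambda$ be positive rational numbers with $\alpha+2\lambda\geq n$. Then for every $f\in\ol{Q^{\alpha}}$ we have
\[
Q:f\not\subseteq Q+\ol{Q^{\lambda}}.
\]
\end{theo}

\begin{proof}
Decreasing $\alpha$ and $\lambda$ only strengthens the statement. After multiplying both by $n/(\alpha+2\lambda)$, we may therefore assume that
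\[
\alpha+2\lambda=n,\qquad 0<\lambda<n/2.
\]
Suppose that $Q:f\subseteq Q+\ol{Q^{\lambda}}$. Since $Q\subseteq Q:f$, we can write
\begin{equation}
\label{eq; assumption}
Q:f=Q+(h_1,\ldots,h_r),\qquad h_1,\ldots,h_r\in\ol{Q^{\lambda}}.
\end{equation}
In particular $Q:f\subseteq\fm$. We derive a contradiction.

\smallskip
First we assume that $S$ has characteristic $p>0$. Let $q$ be a large power of $p$, and put
\[
\fa=Q^{[q]}+(h_1^q,\ldots,h_r^q).
\]
The Frobenius endomorphism of a regular ring is flat \cite{Kunz}, so \eqref{eq; assumption} gives $\fa=Q^{[q]}:f^q$. Hence $S/\fa$ is Gorenstein.

By Lemma~\ref{lemm; growth} there is an integer $C$, independent of $q$, such that
\[
f^q\in Q^{\lceil\alpha q\rceil-C}\quad\text{and}\quad h_1^q,\ldots,h_r^q\in Q^{m},\qquad\text{where } m:=\lceil\lambda q\rceil-C.
\]
Set
\[
t:=n(q-1)-(\lceil\alpha q\rceil-C)-m.
\]
Since $n-\alpha-\lambda=\lambda$, both $m$ and $t$ are equal to $\lambda q+O(1)$. So for large $q$ we have $m\geq 0$ and $0\leq t\leq n(q-1)/2$. Moreover
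\[
f^qQ^{m+t+1}\subseteq Q^{n(q-1)+1}\subseteq Q^{[q]},
\]
that is, $Q^{m+t+1}\subseteq\fa$.

Fix a real number $0<\epsilon<1$ and put $k=\lfloor\epsilon q\rfloor$. Applying Proposition~\ref{prop; upper} for $m\leq j<m+k$, we get
\begin{equation}
\label{eq; upper}
\ell\left(\frac{\fa+Q^m}{\fa+Q^{m+k}}\right)\leq k\mu\, b_t(q).
\end{equation}

We now bound the same length from below. Since $h_i^q\in Q^m$, we have $\fa+Q^m=Q^{[q]}+Q^m$. For the same reason the module
\[
(\fa+Q^{m+k})/(Q^{[q]}+Q^{m+k})
\]
is killed by $Q^k$. It is generated by $r$ elements, so its length is at most $r\,\ell(S/Q^k)$. By \eqref{eq; lengths} and \eqref{eq; box},
\begin{equation}
\label{eq; lower}
\ell\left(\frac{\fa+Q^m}{\fa+Q^{m+k}}\right)\geq\mu\sum_{j=m}^{m+k-1}b_j(q)-r\mu\binom{n+k-1}{n}.
\end{equation}

Combine \eqref{eq; upper} and \eqref{eq; lower}, divide by $\mu q^n$, and let $q\to\infty$. By \eqref{eq; spline} we obtain
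\[
\int_{\lambda}^{\lambda+\epsilon}\big(B_n(x)-B_n(\lambda)\big)\,dx\leq\frac{r\,\epsilon^n}{n!}\qquad\text{for all } 0<\epsilon<1.
\]
As $\epsilon\to 0$, the left side equals $\frac12B_n'(\lambda)\epsilon^2+o(\epsilon^2)$, and $B_n'(\lambda)>0$ by Lemma~\ref{lemm; spline}. The right side is $o(\epsilon^2)$ because $n\geq 3$. This is a contradiction.

\smallskip
Now we assume that $S$ has characteristic zero. Equation \eqref{eq; assumption} and the equations of integral dependence persist in the completion. So we may take $S=K[[x_1,\ldots,x_n]]$.

The conditions $f\in\ol{Q^{\alpha}}$ and $h_i\in\ol{Q^{\lambda}}$ are expressed by finitely many relations $u^t\in E(u;a,t)$ as in \eqref{eq; integral}, where $u$ is a power of $f$ or of some $h_i$. Consider the following finite list of ideals, in which the last two entries are repeated for each of these relations:
\begin{gather*}
Q,\qquad Q+(f),\qquad Q+(h_1,\ldots,h_r),\qquad Q+(fh_1,\ldots,fh_r),\\
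E(u;a,t),\qquad E(u;a,t)+(u^t).
\end{gather*}
Each ideal $\fb$ in the list is generated by specified monomials in the elements $y_j$, $f$, $h_i$. Each contains a power of $Q$, so we can choose $N\geq 1$ such that all of them contain $\fm^N$.

Let $R\subseteq K$ be a finitely generated $\ZZ$-algebra that contains the coefficients of the Taylor polynomials of degree $N$ of all the $y_j$, $f$, $h_i$. Put $T=R[x]/(x)^{N+1}$. The same monomials in these Taylor polynomials generate ideals $\fb_T\subseteq T$. After inverting one nonzero element of $R$, we may assume that all the finitely generated $R$-modules
\[
T/\fb_T\quad\text{and}\quad T/(\fb_T+(x)^N)
\]
are free. Tensoring with $K$ shows that both have rank $\ell(S/\fb)$.

Let $K'$ be the residue field of a maximal ideal of $R$. It is a finite field. Put $S'=K'[[x_1,\ldots,x_n]]$, and let $y_j'$, $f'$, $h_i'\in S'$ be the reductions of the Taylor polynomials. Let $\fb'\subseteq S'$ be the ideals generated by the corresponding monomials. Then $\fb'+(x)^{N+1}$ and $\fb'+(x)^N$ both have colength $\ell(S/\fb)$. By Nakayama's lemma $(x)^N\subseteq\fb'$, and hence
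\[
\ell(S'/\fb')=\ell(S/\fb)\qquad\text{for every $\fb$ in the list.}
\]

In particular $Q'=(y_1',\ldots,y_n')$ is a parameter ideal. Two nested ideals of the same finite colength are equal. So the relations \eqref{eq; integral} hold in $S'$, and $f'h_i'\in Q'$ for all $i$. Thus
\[
f'\in\ol{(Q')^{\alpha}},\qquad h_i'\in\ol{(Q')^{\lambda}},\qquad Q'+(h_1',\ldots,h_r')\subseteq Q':f'.
\]
By \eqref{eq; colon} and \eqref{eq; assumption}, the two sides of the last inclusion have the same colength, so they are equal. Therefore \eqref{eq; assumption} holds in $S'$, which we have shown to be impossible.
\end{proof}

\begin{exam}
The hypothesis $n\geq 3$ is needed. In $K[[x,y]]$ take $Q=(x^2,y^2)$ and $f=xy\in\ol{Q}$. Then $Q:f=\fm=\ol{Q^{1/2}}$, although $\alpha=1$ and $\lambda=1/2$ satisfy $\alpha+2\lambda=2$.
\end{exam}

\begin{proof}[Proof of Theorem~\ref{t2}$(i)$]
The ideal $J_f$ is $\fm$-primary and has $n$ generators, so it is a parameter ideal. Since $f\in\ol{J_f}$, we have $f^k\in\ol{J_f^k}$. Apply Theorem~\ref{theo; main} to $f^k$, with $\alpha=k$ and $\lambda=(n-k)/2$.
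\end{proof}

When $\lambda=1$, the ideal need not be a parameter ideal, nor even $\fm$-primary.

\begin{coro}
\label{coro; anyideal}
Let $S$ be a regular local ring containing a field, and let $I$ be a proper ideal of height $c\geq 1$. Put $k=\max(1,c-2)$. Then
\[
I:f^k\not\subseteq\ol{I}\qquad\text{for every } f\in\ol{I}.
\]
In particular, Conjecture~\ref{conj} holds for $n\leq 3$ over every field.
\end{coro}

\begin{proof}
Suppose that $I:f^k\subseteq\ol{I}$. This containment persists under flat extensions of $S$, and so does the condition $f\in\ol{I}$. Localize at a minimal prime of $I$ of height $c$, and then pass to $S[X]_{\fm S[X]}$. We may thus assume that $\dim S=c$, that $I$ is $\fm$-primary, and that the residue field is infinite.

Then $I$ contains a parameter ideal $Q$ with $\ol{Q}=\ol{I}$, namely a minimal reduction \cite[\S 8.3]{HS}. We obtain
\[
f\in\ol{Q},\qquad Q:f^k\subseteq I:f^k\subseteq\ol{Q}.
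\]
If $c<3$, adjoin $3-c$ power series variables to $S$ and add them to $Q$. The colon ideal is enlarged by exactly these variables, so we still have $f\in\ol{Q}$ and $Q:f^k\subseteq\ol{Q}$. In every case we now have $\dim S=k+2\geq 3$. This contradicts Theorem~\ref{theo; main} with $\alpha=k$ and $\lambda=1$.
\end{proof}

\begin{rema}
Corollary~\ref{coro; anyideal} also covers non-isolated singularities. In any number of variables, if $f\in\ol{J_f}$ and the critical locus of $f$ has codimension at most three, then $J_f:f\not\subseteq\ol{J_f}$.
\end{rema}

Over $\CC$ the theorem can be read as a statement about vector fields. We call a logarithmic vector field trivial if it lies in the module generated by the fields $f\partial_{x_i}$ and $f_{x_i}\partial_{x_j}-f_{x_j}\partial_{x_i}$.

\begin{coro}
Let $n\geq 3$, and let $f\in\CC\{x_1,\ldots,x_n\}$ define an isolated hypersurface singularity. There is a holomorphic logarithmic vector field $\nu$ such that, for every trivial $\nu_0$, the function
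\[
\frac{|(\nu+\nu_0)(f)|}{|f|\cdot\|\nabla f\|^{(n-1)/2}}
\]
is unbounded on the complement of $\{f=0\}$ in every neighborhood of the origin.
\end{coro}

\begin{proof}
Put $\lambda=(n-1)/2$. Since $f\in\ol{J_f}$, Theorem~\ref{theo; main} gives a logarithmic vector field $\nu$ whose cofactor does not lie in $J_f+\ol{J_f^{\lambda}}$. The cofactor of a trivial field lies in $J_f$, so the cofactor of $\nu+\nu_0$ does not lie in $\ol{J_f^{\lambda}}$. By the analytic criterion for integral dependence \cite{LT}, a germ $h$ lies in $\ol{J_f^{\lambda}}$ if and only if $|h|\leq C\|\nabla f\|^{\lambda}$ near the origin for some constant $C$.
\end{proof}

\section{Sharpness and Counterexamples}
\label{sec; examples}

It remains to prove Theorem~\ref{t2}$(ii)$ and the negative part of Theorem~\ref{t1}. In this section $S=K[[x_1,\ldots,x_n]]$, and $d\geq 3$ is an integer that is invertible in $K$. We consider the graded algebra
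\[
A=K[x_1,\ldots,x_n]/(x_1^{d-1},\ldots,x_n^{d-1}).
\]
The following lemma is the general form of the computation made in \cite{Zhang,ZZ} for $n=5$ and $d=4$.

\begin{lemm}
\label{lemm; semihomogeneous}
Let $g$ be a form of degree $d+1$, and let $f=x_1^d+\cdots+x_n^d+g$.
\begin{enumerate}
\item The ideal $J_f$ is $\fm$-primary, and $\ol{J_f^{\lambda}}=\fm^{\lceil\lambda(d-1)\rceil}$ for every rational $\lambda>0$. In particular $f\in\ol{J_f}=\fm^{d-1}$.
\item If multiplication by $g^k$ is injective on $A_j$ for all $j<j_0$, then $J_f:f^k\subseteq J_f+\fm^{j_0}$.
\end{enumerate}
\end{lemm}

\begin{proof}
The initial form of $f_{x_i}$ is $d\,x_i^{d-1}$. Every monomial of degree $n(d-1)$ is divisible by some $x_i^{d-1}$. By Nakayama's lemma it follows that
\[
\fm^{n(d-1)}=J_f\,\fm^{(n-1)(d-1)}.
\]
So $J_f$ is a reduction of $\fm^{d-1}$. The powers of $\fm$ are integrally closed, hence $\ol{J_f^a}=\fm^{a(d-1)}$ for all $a\geq 1$. This proves (1).

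The initial forms of the $f_{x_i}$ form a regular sequence, so they generate the initial ideal of $J_f$ \cite{VV}. Thus $A$ is the associated graded ring of $S/J_f$. Euler's formula gives $\sum x_if_{x_i}=d\cdot f+g$, and therefore $J_f:f^k=J_f:g^k$.

Suppose that $h\in J_f:g^k$ and $h\notin J_f+\fm^{j_0}$. The initial form of the class of $h$ in $S/J_f$ is then a nonzero element of some $A_j$ with $j<j_0$. It is killed by $g^k$, contrary to the hypothesis. This proves (2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t2}$(ii)$]
Put $L=x_1+\cdots+x_n$ and $\sigma=n(d-2)$. In characteristic zero, the strong Lefschetz theorem \cite{Stanley,Watanabe} says that $L^{\sigma-2j}\colon A_j\to A_{\sigma-j}$ is bijective for $0\leq j\leq\sigma/2$. Take $g=L^{d+1}$. Then multiplication by $g^k$ is injective on $A_j$ whenever
\[
2j+k(d+1)\leq n(d-2).
\]
Since $2\lambda+k<n$, this inequality holds for all $j<\lambda(d-1)$ once $d$ is large. Lemma~\ref{lemm; semihomogeneous} with $j_0=\lceil\lambda(d-1)\rceil$ now gives $J_f:f^k\subseteq J_f+\ol{J_f^{\lambda}}$.
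\end{proof}

The strong Lefschetz theorem fails in small characteristic. To treat all fields we use other forms $g$, for which injectivity can be checked by hand.

\begin{prop}
\label{prop; counter}
Let $n\geq 4$, and put $u=x_1x_2$ and $v=x_3x_4$. The polynomials
\begin{align*}
f&=x_1^5+\cdots+x_n^5+2u^3+u^2v+uv^2+2v^3 &&(\operatorname{char}K\neq 2,5),\\
f&=x_1^7+\cdots+x_n^7+u^4+u^2v^2+uv^3+v^4 &&(\operatorname{char}K\neq 7)
\end{align*}
satisfy the hypotheses of Conjecture~\ref{conj}, but $J_f:f\subseteq\ol{J_f}$.
\end{prop}

\begin{proof}
Here $d=5$ or $d=7$. Put $r=(d+1)/2$ and write $g=\sum_{s=0}^{r}c_su^{r-s}v^s$. Set $c_s=0$ for $s<0$ and for $s>r$.

By Lemma~\ref{lemm; semihomogeneous}, it is enough to show that multiplication by $g$ is injective on $A_j$ for $j\leq d-2$. The algebra $A$ is a graded free module over its subalgebra generated by $x_1,\ldots,x_4$, so we may assume that $n=4$. In degrees at most $d-2$ the algebra $A$ agrees with the polynomial ring. Multiplying by a power of $x_1$, we see that it is enough to treat $j=d-2$.

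Every monomial can be written uniquely as $w$ times a monomial in $u,v$, where $w$ is a monomial divisible by neither $u$ nor $v$. Let $i$ be the degree of $w$ in $x_1,x_2$, and let $i'$ be its degree in $x_3,x_4$. We obtain a decomposition of $K[u,v]$-modules
\[
A=\bigoplus_{w}\ w\cdot K[u,v]/(u^{d-1-i},v^{d-1-i'}),
\]
where the sum runs over the $w$ with $i,i'\leq d-2$.

The part of degree $d-2$ of such a summand is zero unless $i+i'+2t=d-2$ for some integer $t\geq 0$. In that case it has the basis $wu^{t-a}v^a$, where $0\leq a\leq t$. The coefficient of $wu^{r+t-s}v^s$ in $g\cdot wu^{t-a}v^a$ is $c_{s-a}$. This monomial is nonzero in $A$ exactly when $r+t-s\leq d-2-i$ and $s\leq d-2-i'$.

We must therefore show that, whenever $t\geq 0$ and $0\leq i\leq d-2-2t$, the matrix
\[
(c_{s-a}),\qquad 0\leq a\leq t,\qquad i+t+r+2-d\leq s\leq i+2t,
\]
has rank $t+1$. Its columns with $s<0$ or $s>r+t$ are zero and do not affect the rank.

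\smallskip
Let $d=5$, so that $(c_0,\ldots,c_3)=(2,1,1,2)$. For $t=0$ the matrices are $(c_i)$ with $0\leq i\leq 3$. They are nonzero since $\operatorname{char}K\neq 2$. For $t=1$ and $i=0,1$ they are square, with determinant $c_{i+1}^2-c_ic_{i+2}=-1$.

\smallskip
Let $d=7$, so that $(c_0,\ldots,c_4)=(1,0,1,1,1)$. For $t=0$ the matrices are $(c_{i-1}\ \ c_i)$ with $0\leq i\leq 5$, and each has an entry equal to $1$.

For $t=1$ they consist of three consecutive columns of
\[
\begin{pmatrix}1&0&1&1&1&0\\0&1&0&1&1&1\end{pmatrix}\qquad(s=0,\ldots,5).
\]
Each contains one of the pairs of columns $\{0,1\}$, $\{2,3\}$, $\{4,5\}$, and all three pairs have determinant $1$.

For $t=2$ they consist of four consecutive columns of
\[
\begin{pmatrix}0&1&1&1&0\\1&0&1&1&1\\0&1&0&1&1\end{pmatrix}\qquad(s=1,\ldots,5).
\]
Both contain the columns $s=2,3,4$, whose determinant is $1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t1}]
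For $n\leq 3$ the conjecture holds by Corollary~\ref{coro; anyideal}. For $n\geq 4$, the first polynomial of Proposition~\ref{prop; counter} is a counterexample in characteristic $7$, and the second is a counterexample in every other characteristic.
\end{proof}

\end{document}
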